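# A Dichotomy for Lower Semicontinuous Valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a valued constraint satisfaction problem (VCSP) one minimises a sum of cost functions taken from a fixed finite set. For finite-valued cost functions on a finite domain, Thapper and Živný proved that either the basic linear programming relaxation is exact or the problem is NP-hard. We prove this dichotomy for arbitrary real-valued lower semicontinuous cost functions on an arbitrary compact metric space. Compactness can be replaced by a lower bound on the costs and the presence of a coercive unary cost function. In the hard case, even approximating the optimum is NP-hard. It follows that VCSPs for piecewise linear homogeneous cost functions of this kind are in P or NP-complete. Unless P = NP, the tractable ones are exactly those with fully symmetric fractional polymorphisms of all arities on every finite subset of the domain.

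## 1 Introduction

A *valued constraint satisfaction problem* (VCSP) asks for the minimum of a sum of cost functions, each applied to a few variables and each taken from a fixed finite set. The central question is which sets of cost functions lead to tractable problems.

Over finite domains the answer is known. If all costs are finite, Thapper and Živný [22] proved that there are only two possibilities: the *basic linear programming relaxation* (BLP) gives the optimum of every instance, or the problem is NP-hard. The first case is characterised by fully symmetric fractional polymorphisms [16]. Cost functions that may take the value $+\infty$ have also been classified [15, 17], on the basis of the CSP dichotomy theorem [12, 25].

Many optimisation problems have variables that range over a continuum, and over unrestricted infinite domains there is no dichotomy [8]. Bodirsky, Mamino, and Viola [10] therefore studied *piecewise linear homogeneous* (PLH) cost functions over $\mathbb Q$. They showed that fully symmetric fractional polymorphisms of all arities allow such VCSPs to be solved by applying BLP to a small finite sample of the domain. They asked for a complexity classification, for an algebraic theory of hardness, and for algebraic conditions that are necessary for tractability.

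Later work extended the algorithm [23] and studied expressibility over infinite domains [21]. Hardness criteria and a dichotomy have been obtained for highly symmetric structures, where each cost function takes finitely many values [7, 11]. On continuous domains, relaxations of BLP type are known to be exact under convexity or submodularity assumptions [4, 24]. We are not aware of a general converse in this setting.

**Example 1.1** (Denoising on a graph). Given a graph and observations $c_v\in\{0,\frac12,1\}$ at some of its vertices, minimise a sum of data terms $|x_v-c_v|$, which may be repeated, and of terms $\psi(x_v,x_w)$ for the edges, over $x_v\in[0,1]$. For $\psi(x,y)=|x-y|$ this is a linear program. If instead $\psi(x,y)$ is $0$ for $x=y$ and $1$ otherwise, the problem contains three-terminal cut and is NP-hard [13]. Both penalties are lower semicontinuous, and the second is discontinuous. △

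In this article we show that the alternative of Thapper and Živný holds for *all* real-valued lower semicontinuous cost functions on compact metric spaces (Theorem 2.3). These are the usual hypotheses under which minima exist. No linearity, definability, or bound on the dimension is required. If BLP is inexact on a single instance, then the optimum is NP-hard to approximate.

For PLH cost functions satisfying these hypotheses we obtain a P versus NP-complete dichotomy. The sufficient condition of [10], taken in a local form, turns out to be necessary unless P = NP (Theorem 6.2). This answers the questions of [10] for that class. We do not classify PLH structures with arbitrary crisp constraints, without semicontinuity, or with costs unbounded from below.

The proof in [22] passes to a finite core, analyses a finite Markov chain, and reduces from Max-Cut. Our proof takes a different route. We turn an inexact instance into a gadget with a finite symmetry group. On a minimal invariant set of its optimal solutions, some cost function can be *subtracted* as well as added. A second use of minimality produces a metric $d$ such that both $d$ and $-d$ can be expressed. With these we force Hamming cubes into the domain. Compactness implies that each cube has a long edge direction, and this yields a reduction from Label Cover.

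Several ingredients have precedents. The link between BLP and graph covers appears in [20]. Closing expressible functions under limits and taking sets of minimisers follows [14]. Our pinning lemma is modelled on cores with constants and on existentially closed structures [9]. The last step is a long code reduction [6], in the style of [3, 5]. For finite domains, a general passage from semidefinite integrality gaps to Unique Games hardness is due to Raghavendra [18]; our reduction uses only the PCP and parallel repetition theorems.

Section 2 states the main theorem. Sections 3 to 5 prove it, Section 6 applies it to PLH and Lipschitz cost functions, and Section 7 lists open problems.

## 2 Valued Constraint Satisfaction Problems

A *valued structure* $\Gamma$ consists of a non-empty domain $D$ and finitely many *cost functions* $f\colon D^k\to\mathbb R$, of arities $k\ge1$. An *instance* $I$ consists of a finite set $V$ of variables and an *objective function*
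$$\phi_I=\sum_{j\in J}f_j(v_{j,1},\dots,v_{j,k_j}),$$
where the $f_j$ are cost functions and $v_{j,l}\in V$. Terms may be repeated, and so may the variables within a term. We assume that every variable occurs in some term. We write $|I|:=|J|$ and $\operatorname{val}(I):=\inf_{D^V}\phi_I$.

The problem $\operatorname{VCSP}(\Gamma)$ is to decide, given $I$ and $u\in\mathbb Q$, whether some assignment has cost at most $u$.

**Definition 2.1.** $\operatorname{VCSP}(\Gamma)$ is *NP-hard to approximate* if for some $\varepsilon>0$ it is NP-hard to distinguish the inputs $(I,u)$ that have an assignment of cost at most $u$ from those with $\operatorname{val}(I)>u+\varepsilon|I|$.

### 2.1 The Basic Linear Programming Relaxation

Let $S\subseteq D$ be finite and non-empty. Consider probability distributions $\mu_v$ on $S$, for $v\in V$, and $\lambda_j$ on $S^{k_j}$, for $j\in J$, such that the $l$-th marginal of $\lambda_j$ is $\mu_{v_{j,l}}$. Let $\operatorname{BLP}(I,S)$ be the minimum of
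$$\sum_{j\in J}\sum_{a\in S^{k_j}}\lambda_j(a)f_j(a)$$
over all such choices, and let $\operatorname{BLP}(I):=\inf_S\operatorname{BLP}(I,S)$. Point masses are feasible, so
$$\operatorname{BLP}(I)\le\operatorname{BLP}(I,S)\le\min_{S^V}\phi_I .\tag{1}$$
We say that BLP *solves* $\Gamma$ if $\operatorname{BLP}(I)=\operatorname{val}(I)$ for every instance $I$.

The feasible region for $\operatorname{BLP}(I,S)$ is a rational polytope. Hence, for some $m$, there is an optimal solution whose probabilities are multiples of $1/m$. We can write it as a *table*: lists $a_v(1),\dots,a_v(m)\in S$ and permutations $\pi_{j,l}$ of $[m]=\{1,\dots,m\}$ such that $\lambda_j$ is the distribution of
$$\big(a_{v_{j,1}}(\pi_{j,1}(i)),\dots,a_{v_{j,k_j}}(\pi_{j,k_j}(i))\big)$$
for uniformly random $i\in[m]$.

### 2.2 Proper Valued Structures

A function $h$ with values in $\mathbb R\cup\{+\infty\}$ is *lower semicontinuous* (lsc) if its sublevel sets $\{h\le c\}$ are closed.

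**Definition 2.2.** A valued structure is *proper* if its domain is a metric space, its cost functions are lsc and bounded from below, and at least one of the following holds:

- the domain is compact;
- some unary cost function has compact sublevel sets.

On a compact domain, boundedness from below is automatic. Every valued structure with a finite domain is proper. Our main result is the following.

**Theorem 2.3.** *Let $\Gamma$ be a proper valued structure. Then BLP solves $\Gamma$, or $\operatorname{VCSP}(\Gamma)$ is NP-hard to approximate.*

**Example 2.4.** On $[0,1]$ take the cost functions $\min(x,y)$ and $-x$. The instance $\min(v,v)+(-v)$ has value $0$. Its relaxation has value at most $-\frac12$: take $\mu_v$ uniform on $\{0,1\}$ and couple the two arguments of $\min$ so that they differ. So this VCSP is NP-hard to approximate.

Likewise, take $f(x,y)=-\cos(x-y-\theta)$ on the circle $\mathbb R/2\pi\mathbb Z$, with $\theta\ne0$. The instance $f(v,v)$ has value $-\cos\theta$, while uniform distributions on fine finite subgroups show that its relaxation has value $-1$. This VCSP is NP-hard to approximate too. △

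**Example 2.5.** On $[0,1]$, let $f(x,y)$ be $1$ for $x=y$ and $0$ otherwise. On $\mathbb R$, let $f(x,y)=\max(0,1-|x-y|)$. In both cases $\operatorname{val}(I)$ is the number of terms of the form $f(v,v)$, whereas $\operatorname{BLP}(I)=0$. Unless P = NP, we therefore cannot drop semicontinuity or the compactness condition from Theorem 2.3. △

We will use an inexact relaxation in the following symmetric form.

**Lemma 2.6.** *If $\operatorname{BLP}(I)<\operatorname{val}(I)$, then there are a finite group $G$ and elements $\rho_{j,l}\in G$ such that the function*
$$\Phi(X):=\frac1{|G|}\sum_{\sigma\in G}\sum_{j\in J}f_j\big(X(v_{j,1},\sigma\rho_{j,1}),\dots,X(v_{j,k_j},\sigma\rho_{j,k_j})\big)$$
*on $D^{V\times G}$ takes a value smaller than $\operatorname{val}(I)$.*

*Proof.* Take a table of cost smaller than $\operatorname{val}(I)$. Let $G$ be the symmetric group on $[m]$, and put $\rho_{j,l}:=\pi_{j,l}^{-1}$ and $X(v,\sigma):=a_v(\sigma^{-1}(1))$. Then $X(v,\sigma\rho_{j,l})=a_v(\pi_{j,l}(i))$ with $i=\sigma^{-1}(1)$. Since $i$ is uniform when $\sigma$ is, $\Phi(X)$ is the cost of the table. ∎

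## 3 Expressibility

Throughout Sections 3 to 5 we fix a proper structure $\Gamma$ and an instance $I$ with $\operatorname{BLP}(I)<\operatorname{val}(I)$. We begin with two normalisations.

First, we may assume that *every* cost function has compact sublevel sets. This already holds if $D$ is compact. Otherwise, let $f_0$ be the unary cost function from Definition 2.2, and replace each $f$ by
$$Nf(x_1,\dots,x_k)+f_0(x_1)+\dots+f_0(x_k)$$
for a positive integer $N$. These functions have compact sublevel sets. The value of $I$ becomes at least $N\operatorname{val}(I)-O(1)$. A fixed table of cost $\beta<\operatorname{val}(I)$ now costs $N\beta+O(1)$, so the gap survives for large $N$. Each new term is a sum of boundedly many old terms, so hardness of approximation transfers back to the original structure.

Second, $D$ is a countable union of compact sets and hence separable. It is therefore a topological subspace of a compact metric space $C$, for instance the Hilbert cube. Extend each cost function to $C^k$ by $+\infty$. Its sublevel sets are unchanged, so the extension is lsc. The assignments of finite cost are also unchanged.

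### 3.1 Gadgets and Their Limits

For any set $A$, the space $C^A$ with the product topology is compact and Hausdorff. It is metrisable if $A$ is countable. Continuous functions below are real-valued, and inequalities between functions are pointwise. We use three standard facts about compact Hausdorff spaces.

- **(F1)** An lsc function attains its minimum. Minimising it over a compact factor gives an lsc function.
- **(F2)** An lsc function $h$ is the supremum of the upward directed family of continuous functions $g<h$.
- **(F3)** If $g$ is continuous and $g<\sup_i h_i$ for an upward directed family of lsc functions, then $g<h_i$ for some $i$.

**Definition 3.1.** A *gadget* on $C^A$ is a function
$$e(x)=c+q\min_y\phi(x,y),$$
where $c\in\mathbb R$, $q\in\mathbb Q_{>0}$, and $\phi$ is a possibly empty sum of terms in finitely many variables from $A$ and finitely many auxiliary variables $y$.

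An lsc function $h$ on $C^A$ is *expressible* if for every continuous $g<h$ there is a gadget $e$ with $g<e\le h$. A set $Z\subseteq C^A$ is *expressible* if its indicator $\iota_Z$, which is $0$ on $Z$ and $+\infty$ elsewhere, is expressible.

**Lemma 3.2.** *Gadgets are expressible. The expressible functions are closed under*

1. *sums and multiplication by positive rationals;*
2. *substitution of variables, that is, passing from $h$ to $x\mapsto h(x\circ\alpha)$ for a map $\alpha\colon A\to B$;*
3. *minimisation over any set of variables;*
4. *suprema of upward directed families.*

*Consequently, intersections and projections of expressible sets are expressible, and so are the zero set of a non-negative expressible function and the set of minimisers of an expressible function with finite minimum.*

*Proof.* Gadgets are lsc and are closed under the operations in 1 to 3. For sums, use a common denominator and disjoint auxiliary variables. All four operations preserve lower semicontinuity.

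Suppose that $g<h_1+h_2$. By (F2) and (F3) there are continuous $g_i<h_i$ with $g<g_1+g_2$. If $e_i$ are gadgets with $g_i<e_i\le h_i$, then $g<e_1+e_2\le h_1+h_2$. Multiplication by a positive rational is immediate.

For 2, the same two facts give a continuous $g'<h$ with $g(x)<g'(x\circ\alpha)$. Substitute into a gadget lying between $g'$ and $h$.

For 3, if $g(x)<\min_yh(x,y)$, choose a gadget $e$ with $g(x)<e(x,y)\le h(x,y)$. Then $\min_y e$ works, by (F1). Statement 4 follows from (F3).

Finally, intersections correspond to suprema of finite sums of indicators, and projections correspond to minimisation. If $h\ge0$, then $\sup_n nh$ is the indicator of its zero set. For minimisers, apply this to $h-\min h$. ∎

### 3.2 Pinning

We would like to use elements of the domain as constants, but gadgets need not be able to single them out. Instead we construct a large family of variables whose permitted assignments cannot be told apart by expressible functions, and which contains a minimiser for every such function.

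For $s\in C^P$ we write $s_A$ for the restriction to $A\subseteq P$. For $i\in P^k$ we write $s_i:=(s_{i_1},\dots,s_{i_k})$.

**Lemma 3.3.** *There are a set $P$ and a non-empty expressible set $\Sigma\subseteq C^P$ with the following property. For every countable $A\subseteq P$, every $k\ge0$, and every expressible function $h$ on $C^A\times C^k$, there are $i\in P^k$ and $c\in\mathbb R\cup\{+\infty\}$ such that*
$$h(s_A,s_i)=\min_{x\in C^k}h(s_A,x)=c\qquad\text{for all }s\in\Sigma .$$

*Proof.* We construct $(P,\Sigma)$ by transfinite recursion, starting with $P=\emptyset$ and the one-point set $\Sigma=C^\emptyset$.

To treat one function $h$, add $k$ new elements to $P$, and replace $\Sigma$ by the set of pairs $(s,x)\in\Sigma\times C^k$ that minimise $h(s_A,x)$. If the minimum is $+\infty$, this is all of $\Sigma\times C^k$. The new set is non-empty and expressible, and it projects into the old one. The required identity holds for $h$, and it persists at all later stages.

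At a limit stage, take the union of the index sets and keep those $s$ whose restrictions satisfy all earlier conditions. This set is expressible by Lemma 3.2 and non-empty by compactness.

In one *round*, treat in some well-order all functions $h$ whose set $A$ is contained in the index set at the start of the round. Perform $\omega_1$ rounds. Every countable subset of the final $P$ is present at the start of some round, so every $h$ is treated. ∎

Fix such $P$ and $\Sigma$. The projection $\Sigma_A$ of $\Sigma$ to $C^A$ is expressible. For $h$ as in the lemma, define its *trace* $h^*\colon P^k\to\mathbb R\cup\{+\infty\}$ by
$$h^*(i):=h(s_A,s_i),\qquad s\in\Sigma .$$
This does not depend on $s$: apply the case $k=0$ of the lemma to the function $s\mapsto h(s_A,s_i)$.

A *face* is a non-empty subset of some $P^k$ whose indicator is a trace. A function $t\colon Z\to\mathbb R$ on a face $Z$ is *available* on $Z$ if its extension by $+\infty$ is a trace.

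**Lemma 3.4.**

1. *Traces are closed under sums, positive rational multiples, addition of real constants, and substitution of variables or of elements of $P$ for arguments.*
2. *Every trace $h^*$ attains its minimum, which equals the minimum of $h$ on $\Sigma_A\times C^k$. Minimising a trace over some of its arguments gives a trace.*
3. *Products of faces are faces. The minimisers of a trace with finite minimum form a face.*
4. *Let a group $G$ act on $P^k$ by permuting coordinates. Every $G$-invariant face contains a $G$-invariant face on which every available $G$-invariant function is constant.*

*Proof.* Statement 1 follows from Lemma 3.2. To substitute an element of $P$, add it to $A$.

The first part of 2 is Lemma 3.3. For the second part, apply that lemma with the remaining arguments $i$ added to $A$. This gives $(\min_yh)^*(i)=\min_{i'}h^*(i,i')$.

For 3, products correspond to sums of indicators. If $c=\min h^*$ is finite, then $h+\iota_{\Sigma_A}-c\ge0$ by 2. The indicator of its zero set is expressible and has the required trace.

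For 4, we first show that the intersection of a decreasing sequence of faces $Z_n$ is a face. Choose expressible functions $h_n$ with $h_n^*=\iota_{Z_n}$ and with a common countable $A$. After adding $\iota_{\Sigma_A}$, they are non-negative by 2. Each partial sum of $\sum_nh_n$ has a zero, so by compactness the whole sum has a zero. The sum is expressible, and by 2 its trace has a zero. That trace is the indicator of $\bigcap_nZ_n$.

Next, there is no strictly decreasing chain of faces of length $\omega_1$. Fix $s\in\Sigma$, and let $\overline Z$ be the closure of $\{s_i:i\in Z\}$ in $C^k$. If $h^*=\iota_Z$, then $h(s_A,\cdot)\le0$ on $\overline Z$ by semicontinuity. Hence
$$Z=\{i\in P^k:s_i\in\overline Z\}.$$
Such a chain would thus give a strictly decreasing $\omega_1$-chain of closed subsets of $C^k$. This is impossible in a space with a countable base.

It follows that every invariant face contains a minimal invariant face $Z$. Otherwise we could build an $\omega_1$-chain, taking intersections at the countable limit stages. If $t$ is invariant and available on $Z$, its minimisers form an invariant face inside $Z$. By minimality this face is $Z$, so $t$ is constant. ∎

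## 4 From an Inexact Relaxation to a Metric

The goal of this section is the following.

**Proposition 4.1.** *There are a face $Z'$ and a pseudometric $d$ on $Z'$, not identically zero, such that both $d$ and $-d$ are available on $Z'\times Z'$.*

We first find a genuinely binary function that is available with both signs.

**Lemma 4.2.** *There are a face $Z$ and a function $H$ such that $H$ and $-H$ are available on $Z\times Z$, and*
$$H(X,Y)+H(X',Y')\ne H(X,Y')+H(X',Y)\tag{2}$$
*for some $X,X',Y,Y'\in Z$.*

*Proof.* Take $G$ and $\Phi$ from Lemma 2.6. The function $\Phi$ is a gadget, and $\min\Phi^*<\operatorname{val}(I)$ by Lemma 3.4(2). The group $G$ acts on $P^{V\times G}$ by $(\sigma X)(v,\sigma'):=X(v,\sigma^{-1}\sigma')$, and $\Phi^*$ is invariant. Apply Lemma 3.4(4) to the face of minimisers of $\Phi^*$, and let $Z$ be the resulting face.

For $j\in J$ and $k=k_j$, define
$$H_j(X_1,\dots,X_k):=f_j^*\big(X_1(v_{j,1},1),\dots,X_k(v_{j,k},1)\big).$$
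Let $X\in Z$ and $s\in\Sigma$. Every coordinate of $X$ occurs in a term of $\Phi^*(X)$, which is finite, so $s_{X(v,\sigma)}\in D$ for all $v$ and $\sigma$. Cost functions are finite on $D$. Hence $H_j$ is finite, and therefore available, on $Z^k$.

Now consider
$$E(X_1,\dots,X_k):=\sum_{\sigma_1,\dots,\sigma_k\in G}H_j(\sigma_1X_1,\dots,\sigma_kX_k).$$
If we fix all arguments but one to elements of $Z$, we obtain an invariant function available on $Z$, which is constant. Thus $E$ is constant on $Z^k$. The function $H_j$ is one of the summands of $E$, so $-H_j$ is the sum of the other summands minus a constant. Hence $-H_j$ is available on $Z^k$.

Suppose that every $H_j$ has the form $\sum_lt_{j,l}(X_l)$ on $Z^{k_j}$. Then, for $X\in Z$,
$$\begin{aligned}
\Phi^*(X)&=\frac1{|G|}\sum_{j,l}\sum_{\sigma\in G}t_{j,l}\big((\sigma\rho_{j,l})^{-1}X\big)
=\frac1{|G|}\sum_{j,l}\sum_{\sigma\in G}t_{j,l}(\sigma^{-1}X)\\
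&=\frac1{|G|}\sum_{\sigma\in G}\phi_I^*\big(X(\cdot,\sigma)\big)\ \ge\ \operatorname{val}(I),
\end{aligned}$$
a contradiction. So some $H_j$ is not a sum of unary functions.

A function on a product is a sum of unary functions if all its mixed second differences vanish. We can therefore fix all but two arguments of this $H_j$ to elements of $Z$ so that the resulting function $H$ satisfies (2). ∎

*Proof (of Proposition 4.1).* Take $Z$ and $H$ from Lemma 4.2. For $U=(X,X')$ and $W=(Y,Y')$ in $Z^2$, put
$$K_U(W):=H(X,Y)+H(X',Y')-H(X,Y')-H(X',Y).$$
As a function of $(U,W)$, this is available with both signs and is not identically zero. It is bounded by Lemma 3.4(2). It changes sign when the two entries of $U$ are swapped, and also when those of $W$ are swapped.

Let $\|\cdot\|$ be the supremum norm for functions on $Z^2$. The change of sign in $W$ gives
$$-\|K_U\|=\min_W\big(-K_U(W)\big),\qquad
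-\|K_U\pm K_{U'}\|=\min_W\big(-K_U(W)\mp K_{U'}(W)\big).$$
Hence the left-hand sides are available.

Let $r:=\max_U\|K_U\|>0$. The pairs $U$ with $\|K_U\|=r$ form a face that is invariant under swapping. Apply Lemma 3.4(4) to this face and this involution, and let $Z'$ be the result. For fixed $U'\in Z'$, the function
$$U\mapsto-\|K_U+K_{U'}\|-\|K_U-K_{U'}\|$$
is available on $Z'$ and invariant under swapping $U$. It is therefore constant, and its value at $U=U'$ is $-2r$.

Define $d(U,U'):=\|K_U-K_{U'}\|$. This is a pseudometric, and $-d$ is available. We have just shown that
$$d(U,U')=2r-\|K_U+K_{U'}\|\qquad\text{on }Z'\times Z',$$
so $d$ is available too. Finally, each $U\in Z'$ has distance $2r$ from its swap. ∎

## 5 Hardness of Approximation

We reduce from Label Cover, in the following standard form.

**Theorem 5.1** ([1, 2, 19]). *For every $\eta>0$ there is an integer $R$ such that the following problem is NP-hard. The input is a bipartite multigraph with a map $\pi\colon[R]\to[R]$ on each edge $(a,b)$. A labelling $\ell$ of the vertices by $[R]$ satisfies the edge if $\pi(\ell(a))=\ell(b)$. The task is to distinguish the case that some labelling satisfies all edges from the case that every labelling satisfies at most a fraction $\eta$ of them.*

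### 5.1 Cubes

Take $Z'\subseteq P^k$ and $d$ from Proposition 4.1. Put $T:=C^k$ and $\Delta:=\max d>0$. Choose a countable $A\subseteq P$ and expressible functions $h_+,h_-$ on $C^A\times T\times T$ whose traces are $d$ and $-d$ on $Z'\times Z'$, and $+\infty$ elsewhere. By adding $\iota_{\Sigma_A}$, we may assume that both are $+\infty$ whenever their first argument lies outside $\Sigma_A$.

By Lemma 3.4(2), any sum of copies of $h_\pm$ with a common first argument has the same minimum as its trace. Omitting that argument $s$, we obtain the following inequalities for all $s\in C^A$ and $x,y,z\in T$:
$$\begin{gathered}
h_+(x,y)\ge0,\qquad h_-(x,x)\ge0,\qquad \Delta+h_-(x,y)\ge0,\\
h_+(x,y)+h_-(x,y)\ge0,\qquad h_+(x,y)+h_-(y,x)\ge0,\\
h_+(x,y)+h_+(y,z)+h_-(x,z)\ge0 .
\end{gathered}\tag{3}$$

Let $\Omega$ be the zero set of $h_++h_-$. It is closed, and hence compact. On $\Omega$ define
$$\delta_s(x,y):=h_+(s,x,y)=-h_-(s,x,y).$$
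This function is both lower and upper semicontinuous on $\Omega$, so it is *continuous* there.

A family of points of $T$ is an *$s$-clique* if $(s,x,y)\in\Omega$ for all members $x,y$, including $x=y$. By (3), $\delta_s$ is a pseudometric bounded by $\Delta$ on every $s$-clique.

Since $\delta$ is uniformly continuous on $\Omega$ and $\delta_s(x,x)=0$, we can partition $T$ into finitely many parts, say $n$, with the following property: for every $s$, any two members of an $s$-clique that lie in the same part have $\delta_s$-distance at most $\Delta/4$. Put
$$\tau:=\frac1{4n}.$$

**Definition 5.2.** Let $R\ge1$. A *cube* is a pair $(s,x)$, where $x=(x_S)_{S\subseteq[R]}$ is an $s$-clique such that $\delta_s(x_\emptyset,x_{[R]})=\Delta$ and
$$\delta_s(x_S,x_{S'})+\delta_s(x_{S'},x_{S''})=\delta_s(x_S,x_{S''})
\quad\text{whenever } S\cap S''\subseteq S'\subseteq S\cup S''.$$
Its *weights* are $w_i(s,x):=\delta_s(x_\emptyset,x_{\{i\}})/\Delta$ for $i\in[R]$.

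The constant $\tau$ in the next lemma does not depend on $R$.

**Lemma 5.3.** *The weights of a cube form a probability vector, and*
$$\delta_s(x_S,x_{S'})=\Delta\sum_{i\in S\triangle S'}w_i,\qquad\sum_{i\in[R]}w_i^2\ge\tau .$$

*Proof.* Consider a square $S$, $S\cup\{i\}$, $S\cup\{i,j\}$, $S\cup\{j\}$, with distinct $i,j\notin S$. Let $\alpha,\beta,\alpha',\beta'$ be the lengths of its sides in this cyclic order. Computing each diagonal in two ways gives
$$\alpha+\beta=\alpha'+\beta',\qquad\alpha+\beta'=\alpha'+\beta,$$
so $\alpha=\alpha'$. Thus every edge in direction $i$ has length $\Delta w_i$. Additivity along a shortest path from $S$ to $S'$ gives the distance formula. Taking $S=\emptyset$ and $S'=[R]$ gives $\sum_iw_i=1$.

Choose $S$ and $S'$ independently and uniformly at random. The points $x_S$ and $x_{S'}$ lie in the same part of $T$ with probability at least $1/n$. On the other hand, $\delta_s(x_S,x_{S'})/\Delta$ has mean $\frac12$ and variance $\frac14\sum_iw_i^2$. Chebyshev's inequality yields
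$$\frac1n\le\Pr\big[\delta_s(x_S,x_{S'})\le\Delta/4\big]\le4\sum_iw_i^2 .\qquad∎$$

### 5.2 The Reduction

*Proof (of Theorem 2.3).* Let $R$ be given by Theorem 5.1 for $\eta=\tau/4$.

*The edge gadgets.* For $\pi\colon[R]\to[R]$, let $E_\pi$ be the set of triples $(s,x,y)$ such that

- the points $x_S$ and $y_S$, for $S\subseteq[R]$, together form an $s$-clique;
- $(s,x)$ and $(s,y)$ are cubes;
- $\delta_s(y_S,x_{\pi^{-1}(S)})=0$ for all $S\subseteq[R]$.

These conditions amount to the vanishing of finitely many of the non-negative expressible functions in (3). Hence $E_\pi$ is expressible. On $E_\pi$, the triangle inequality and Lemma 5.3 give $w_j(s,y)=\sum_{\pi(i)=j}w_i(s,x)$. Therefore
$$\sum_{i}w_i(s,x)\,w_{\pi(i)}(s,y)=\sum_jw_j(s,y)^2\ge\tau\qquad\text{on }E_\pi .\tag{4}$$

The cubes form a closed set on which $w$ is continuous. Using Tietze's theorem and a retraction of $\mathbb R^R$ onto the probability simplex, extend $w$ continuously to all pairs $(s,x)$, with probability vectors as values.

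Let $B_\pi$ be the closed set on which the left-hand side of (4) is at most $\tau/2$. It is disjoint from $E_\pi$. By Urysohn's lemma there is a continuous $g$ with values in $[-\frac14,1]$ that equals $-\frac14$ on $E_\pi$ and $1$ on $B_\pi$. Since $g<\iota_{E_\pi}$, there is a gadget $e_\pi$ such that
$$e_\pi\le0\text{ on }E_\pi,\qquad e_\pi>1\text{ on }B_\pi,\qquad e_\pi>-\tfrac14\text{ everywhere.}\tag{5}$$
There are finitely many maps $\pi$, and each $e_\pi$ involves finitely many coordinates of $s$. These gadgets are fixed finite objects, independent of the Label Cover input.

Given a Label Cover instance with $M\ge1$ edges, introduce one global tuple $s$ and, for each vertex $a$, a tuple $x^a=(x^a_S)_{S\subseteq[R]}$. Define
$$\Psi:=\sum_{\text{edges }(a,b)\text{ with map }\pi}e_\pi(s,x^a,x^b).$$

*Completeness.* Let $\ell$ satisfy all edges. Choose $\hat s\in\Sigma$ and $U,U'\in Z'$ with $d(U,U')=\Delta$, and put $s:=\hat s_A$. The points $\hat s_U$ and $\hat s_{U'}$ form an $s$-clique and have distance $\Delta$. Set
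$$x^a_S:=\begin{cases}\hat s_{U'}&\text{if }\ell(a)\in S,\\ \hat s_U&\text{otherwise.}\end{cases}$$
Then $(s,x^a,x^b)\in E_\pi$ for every edge, and so $\Psi\le0$.

*Soundness.* Suppose that $\Psi\le M/4$ at some point. Let $\beta$ be the fraction of edges for which $(s,x^a,x^b)\in B_\pi$. By (5) we have $\beta-\frac14(1-\beta)\le\frac14$, so $\beta\le\frac25$.

Label each vertex $a$ independently according to the distribution $w(s,x^a)$. Each of the remaining edges is satisfied with probability greater than $\tau/2$. Hence some labelling satisfies a fraction greater than $3\tau/10>\eta$ of all edges. In the negative case of Theorem 5.1 we therefore have $\min\Psi>M/4$.

*Passing to an instance.* Write $e_\pi=c_\pi+q_\pi\min\phi_\pi$, and let $q$ be a common denominator of the $q_\pi$. For each edge take $qq_\pi$ copies of $\phi_\pi$, sharing a set of auxiliary variables that is private to that edge. This gives, in polynomial time, an instance $I'$ with $|I'|=O(M)$ and
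$$\operatorname{val}(I')=q\Big(\min\Psi-\sum_{\text{edges}}c_\pi\Big).$$
Fix rationals $c'_\pi$ with $c_\pi-\frac1{20}\le c'_\pi\le c_\pi$, and put $u:=-q\sum_{\text{edges}}c'_\pi$.

In the positive case, $I'$ has an assignment of cost at most $u$. Its cost is finite, so it takes values in $D$. In the negative case, $\operatorname{val}(I')>u+qM/5$. Since $|I'|=O(M)$, this proves that $\operatorname{VCSP}(\Gamma)$ is NP-hard to approximate. ∎

## 6 Polynomial-Time VCSPs

Theorem 2.3 gives a complexity dichotomy whenever the relaxation can be evaluated efficiently. We treat one exact and one approximate case.

### 6.1 Piecewise Linear Homogeneous Valued Structures

A function on $\mathbb Q^k$ is *PLH* if it is first-order definable in $(\mathbb Q;<,1,(c\cdot)_{c\in\mathbb Q})$. By quantifier elimination [10], such a function is affine on each cell of a finite arrangement of hyperplanes of the forms $x_i=c$ and $x_i=cx_j$. Here the cells are the relatively open polyhedra, of all dimensions, determined by the arrangement. The same is true for finite sums of PLH functions, such as $|x-y|=\max(x,y)-\min(x,y)$, and we allow these as well.

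A map of arity $m$ is *fully symmetric* if it is invariant under all permutations of its arguments. The following is the local form of the condition used in [10].

**Definition 6.1.** $\Gamma$ has *local fully symmetric fractional polymorphisms of all arities* if for every finite $S\subseteq D$ and every $m\ge1$ there is a finitely supported probability distribution $\omega$ on fully symmetric maps $g\colon S^m\to D$ such that
$$\sum_g\omega(g)\,f\big(g(a^1,\dots,a^m)\big)\le\frac1m\sum_{i=1}^mf(a^i)\tag{6}$$
for every $k$-ary cost function $f$ and all $a^1,\dots,a^m\in S^k$. The maps $g$ are applied componentwise.

**Theorem 6.2.** *Let $D\subseteq\mathbb Q$ be a finite union of closed intervals, possibly unbounded or degenerate, whose finite endpoints are rational. Let $\Gamma$ be a valued structure on $D$ whose cost functions are finite sums of PLH functions and are finite, lsc, and bounded from below on $D$. Assume that $D$ is bounded or that $|x|$ is one of the cost functions. Then the following are equivalent:*

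1. *BLP solves $\Gamma$;*
2. *$\Gamma$ has local fully symmetric fractional polymorphisms of all arities.*

*If these conditions hold, then $\operatorname{VCSP}(\Gamma)$ is in P. Otherwise it is NP-complete and NP-hard to approximate.*

Let $\Gamma_{\mathbb R}$ be the structure defined over $\mathbb R$ by the same formulas. Semicontinuity and boundedness are first-order properties, and $(\mathbb Q;+,<,1)$ is an elementary substructure of $(\mathbb R;+,<,1)$. Hence $\Gamma_{\mathbb R}$ is proper.

The next lemma is the sampling argument of [10]. It is short here because semicontinuity makes infinitesimals unnecessary.

**Lemma 6.3.** *One can compute, in time polynomial in $n$, a finite set $S_n\subseteq D$ such that every instance with at most $n$ variables has an optimal assignment over $\Gamma_{\mathbb R}$ with values in $S_n$.*

*Proof.* There are fixed finite sets $Q_0\ni0$ and $Q_1\not\ni0$ of rationals, with $Q_1$ closed under inverses, that have the following property. For every instance, the feasible set is a union of cells of the arrangement
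$$x_v=c\quad(c\in Q_0),\qquad x_v=c'x_w\quad(c'\in Q_1,\ v\ne w),$$
and the objective function is affine on each feasible cell.

The closure of a cell is a pointed polyhedron, because it lies in an orthant. The affine function on a feasible cell is bounded from below, so its extension to the closure is minimised at a vertex. This vertex is feasible because the domain is closed. By semicontinuity, its true cost is no larger than the value of the affine extension. Thus some vertex of the arrangement is optimal.

At this vertex, join $v$ and $w$ if one of the equations $x_v=c'x_w$ holds. A connected component with non-zero coordinates must contain a variable whose value lies in $Q_0$. Otherwise it could be rescaled while preserving all equations that hold at the vertex. Every coordinate is therefore an element of $Q_0$ multiplied by fewer than $n$ elements of $Q_1$. There are at most $|Q_0|\,n^{|Q_1|}$ such numbers, each with $O(n)$ bits. Let $S_n$ consist of those that lie in $D$. ∎

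*Proof (of Theorem 6.2).* By Lemma 6.3, minima are attained, they are the same over $\Gamma$ and $\Gamma_{\mathbb R}$, and $\operatorname{VCSP}(\Gamma)$ is in NP.

If BLP solves $\Gamma$, then (1) gives $\operatorname{val}(I)=\operatorname{BLP}(I,S_n)$ for instances with $n$ variables. This is a rational linear program of polynomial size. If BLP does not solve $\Gamma$, then it does not solve $\Gamma_{\mathbb R}$ either, and Theorem 2.3 applies.

It remains to prove the equivalence, for which we adapt the argument of [16]. Assume 2, and take a table of height $m$ over a finite set $S$. Draw $g$ from the corresponding distribution $\omega$, and assign $g(a_v(1),\dots,a_v(m))$ to each variable $v$. By symmetry and (6), the expected cost is at most the cost of the table. This proves 1.

Conversely, fix $S$ and $m$. Regard the $n$ multisets of size $m$ over $S$ as variables, so that fully symmetric maps are assignments. Each choice of $f,a^1,\dots,a^m$ gives a term $t$ in these variables and a right-hand side $b_t$ in (6).

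Suppose that no distribution on the finitely many assignments into $S_n$ satisfies all these inequalities. By Farkas' lemma there are non-negative integers $y_t$ such that $\sum_ty_t\,t>\sum_ty_tb_t$ for every such assignment. By Lemma 6.3, the instance $\sum_ty_t\,t$ has value greater than $\sum_ty_tb_t$. Its relaxation has a solution of cost exactly $\sum_ty_tb_t$: give each multiset its empirical distribution, and each term the empirical distribution of its tuples $a^1,\dots,a^m$. Hence 1 fails. ∎

### 6.2 Lipschitz Valued Structures

The next result applies, for example, to continuous piecewise linear functions and to polynomials with rational coefficients.

**Corollary 6.4.** *Let $\Gamma$ have domain $[0,1]^r$ and Lipschitz cost functions whose values at rational points are rational and computable in polynomial time. Then either $\operatorname{val}(I)$ can be computed within additive error $\varepsilon|I|$ in time polynomial in $|I|$ and $1/\varepsilon$, or $\operatorname{VCSP}(\Gamma)$ is NP-hard to approximate.*

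*Proof.* By Theorem 2.3 we may assume that BLP solves $\Gamma$. Take a rational grid $S$ with $O(\varepsilon^{-r})$ points, fine enough that rounding to $S$ changes each term by at most $\varepsilon$. By (1),
$$\operatorname{val}(I)\le\operatorname{BLP}(I,S)\le\operatorname{val}(I)+\varepsilon|I|.\qquad∎$$

## 7 Conclusion and Outlook

For finite-valued cost functions satisfying the standard conditions for the existence of minima, BLP is exact or the optimum is NP-hard to approximate. Within the PLH class this gives an exact complexity dichotomy with an algebraic criterion.

The classification of all PLH valued structures remains open. Our proof uses finiteness of the costs to subtract one summand from a constant sum in Lemma 4.2, and crisp constraints can make that sum infinite. Without semicontinuity, Example 2.5 shows that the tractability criterion itself must change.

For piecewise linear cost functions that are not homogeneous, Theorem 2.3 supplies the hardness half of a dichotomy. It remains to determine whether exactness of BLP always yields a polynomial-time algorithm for the exact optimum, rather than only the approximation of Corollary 6.4. Finally, we do not know whether the equivalent conditions of Theorem 6.2 are decidable.

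## References

[1] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3), 1998.

[2] S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM* 45(1), 1998.

[3] P. Austrin, V. Guruswami, and J. Håstad. (2+ε)-Sat is NP-hard. *SIAM J. Comput.* 46(5), 2017.

[4] F. Bach. Submodular functions: from discrete to continuous domains. *Math. Program.* 175, 2019.

[5] L. Barto, J. Bulín, A. Krokhin, and J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM* 68(4), 2021.

[6] M. Bellare, O. Goldreich, and M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. *SIAM J. Comput.* 27(3), 1998.

[7] M. Bodirsky, É. Bonnet, and Ž. Semanišinová. Temporal valued constraint satisfaction problems. *MFCS*, 2025.

[8] M. Bodirsky and M. Grohe. Non-dichotomies in constraint satisfaction complexity. *ICALP*, 2008.

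[9] M. Bodirsky, M. Hils, and B. Martin. On the scope of the universal-algebraic approach to constraint satisfaction. *Log. Methods Comput. Sci.* 8(3), 2012.

[10] M. Bodirsky, M. Mamino, and C. Viola. Piecewise linear valued CSPs solvable by linear programming relaxation. *ACM Trans. Comput. Log.* 23(1), 2022.

[11] M. Bodirsky, Ž. Semanišinová, and C. Lutz. The complexity of resilience problems via valued constraint satisfaction problems. *LICS*, 2024.

[12] A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.

[13] E. Dahlhaus, D. Johnson, C. Papadimitriou, P. Seymour, and M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23(4), 1994.

[14] P. Fulla and S. Živný. A Galois connection for weighted (relational) clones of infinite size. *ACM Trans. Comput. Theory* 8(3), 2016.

[15] V. Kolmogorov, A. Krokhin, and M. Rolínek. The complexity of general-valued CSPs. *SIAM J. Comput.* 46(3), 2017.

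[16] V. Kolmogorov, J. Thapper, and S. Živný. The power of linear programming for general-valued CSPs. *SIAM J. Comput.* 44(1), 2015.

[17] M. Kozik and J. Ochremiak. Algebraic properties of valued constraint satisfaction problem. *ICALP*, 2015.

[18] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? *STOC*, 2008.

[19] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.

[20] N. Ruozzi and S. Tatikonda. Message-passing algorithms: reparameterizations and splittings. *IEEE Trans. Inf. Theory* 59(9), 2013.

[21] F. M. Schneider and C. Viola. An application of Farkas' lemma to finite-valued constraint satisfaction problems over infinite domains. *J. Math. Anal. Appl.* 517, 2023.

[22] J. Thapper and S. Živný. The complexity of finite-valued CSPs. *J. ACM* 63(4), 2016.

[23] C. Viola and S. Živný. The combined basic LP and affine IP relaxation for promise VCSPs on infinite domains. *ACM Trans. Algorithms* 17(3), 2021.

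[24] Y. Wald and A. Globerson. Tightness results for local consistency relaxations in continuous MRFs. *UAI*, 2014.

[25] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), 2020.
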